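\documentclass[aps,pra,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact Limits of Multistability and Self-Trapping in a Cavity--Magnonic Dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the semiclassical steady-state problem of the driven--dissipative cavity--magnonic dimer for arbitrary parameters. Every symmetry-broken state follows from a single quartic equation. We prove that at most eleven steady states coexist, that at most six of them are stable, and that both numbers are attained. They exceed the nine solutions and four stable states reported for homogeneously driven Kerr dimers. For the ordinary Bose--Hubbard dimer we prove that the maximum is five stable states; our sixth arises from the dissipative part of the cavity-mediated coupling. The solution also gives the largest possible magnon imbalance and shows that self-trapping, once destroyed by photon tunneling, returns at stronger tunneling. For Gaussian fluctuations, we derive the critical laws of the mutual information and the fidelity, and find that the two magnon modes are generically entangled at weak drive.
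\end{abstract}

\maketitle

\textit{Introduction:} A nonlinear resonator that is both pumped and damped can settle into more than one steady state~\cite{drummond,carusotto}. Two identical resonators can in addition break their exchange symmetry, as predicted for coupled Kerr cavities~\cite{maes,cao,casteels} and observed in a nanophotonic Bose--Hubbard dimer~\cite{garbin}. A basic question is how many states such a dimer can hold. Two uncoupled resonators have up to $3^2$ stationary solutions, of which $2^2$ are stable, and Cao, Mahmud, and Hafezi numerically found the same maxima, nine and four, in the coupled system~\cite{cao}. Giraldo \textit{et al.} obtained the bifurcations of the symmetric states analytically and followed those of the asymmetric states by numerical continuation~\cite{giraldo}. They also quote up to nine equilibria, and they showed that two stable asymmetric pairs can coexist~\cite{giraldo,giraldo2}.

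Cavity magnonics~\cite{rameshti} brings a new element to this problem. The Kerr nonlinearity, which produces bistability~\cite{wang} and multistability~\cite{shen} in yttrium iron garnet (YIG), resides in the magnons, while their coupling is carried by lossy photons. Recently, Gupta, Sarma, and Chakraborty studied two such cavities joined by photon tunneling~\cite{gupta}. For one set of detunings and damping rates, they numerically found four coexisting stable states, two of them self-trapped, in a window that shrinks as the tunneling grows. They also observed critical slowing down and a sharp rise of the infidelity and mutual information at the phase boundaries. Their steady-state equations, however, contain the unknown photon ratio and relative phase, and so do not determine how many states are possible.

Here, we obtain all steady states of this dimer in closed form. Our main result is that it has at most eleven steady states and at most six stable ones, and that both bounds are reached. The corresponding sharp bounds for the Bose--Hubbard dimer are eleven and five. We also determine the maximal imbalance, identify a second self-trapping regime at strong tunneling, and extend the symmetry-breaking threshold to arrays. Finally, we derive the behavior of the quantum correlations at the phase boundaries and at weak drive. All numbers quoted below are evaluations of explicit formulas.

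\textit{Model and semiclassical analysis:} The photon and magnon amplitudes of the dimer obey~\cite{gupta}
\begin{equation}
\label{eq:eom}
\begin{aligned}
\dot a_j&=-(i\Delta_a+\kappa_a)a_j-igm_j+iJa_{\bar j},\\
\dot m_j&=-(i\Delta_m+\kappa_m)m_j-iga_j-2iK|m_j|^2m_j+\Omega,
\end{aligned}
\end{equation}
where $j=L,R$ and $\bar j$ is the other site. The detunings $\Delta_{a,m}$, the coupling $g$, and the tunneling $J$ are real, while the loss rates $\kappa_{a,m}$ and the drive $\Omega=\sqrt{2\kappa_mP_d/\hbar\omega_d}$ are positive. We take $K>0$, since complex conjugation reverses the signs of $K$, $\Delta_{a,m}$, $g$, and $J$ together. A steady state is called stable if all eigenvalues of its drift matrix $A$ have negative real part.

We set $u_j=\sqrt{2K}m_j$, $x_j=|u_j|^2$, and $F=\sqrt{2K}\Omega$. The even and odd photon modes have detunings $s_\pm=\Delta_a\mp J$. Eliminating them in the steady state gives the even and odd magnon modes the complex detunings $w_\pm=\delta_\pm+i\kappa_\pm=\chi(s_\pm)$, where
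\begin{equation}
\label{eq:chi}
\chi(s)=-\Delta_m+i\kappa_m+\frac{g^2}{s-i\kappa_a}.
\end{equation}
Note that $\kappa_\pm\ge\kappa_m$. The odd mode plays the leading role, so we write $w=\delta+i\kappa$ for $w_-$. The stationary equations are then exactly
\begin{equation}
\label{eq:stat}
(x_j-w)u_j+c\,(u_L+u_R)=-iF,\quad c=\frac{w_--w_+}{2}.
\end{equation}
The real and imaginary parts of $c$ are the coherent and dissipative magnon--magnon couplings. We also define $f_\pm(x)=x|x-w_\pm|^2$ for real $x$, so that $f_\pm'(x)=|2x-w_\pm|^2-x^2$.

The steady states fall into two classes. The \textit{symmetric} states, $u_L=u_R=-iF/(x-w_+)$, correspond to the roots of the cubic
\begin{equation}
\label{eq:sym}
f_+(x)=F^2.
\end{equation}
For an \textit{asymmetric} state, $u_L\ne u_R$, Eq.~\eqref{eq:stat} shows that $h=(x_j-w)u_j$ is the same on both sites. Hence $h\ne0$, and $x_L$ and $x_R$ are distinct roots of $f_-(x)=|h|^2$. A relation of this type was used in Ref.~\cite{maes} for waveguide-coupled cavities. Our key step is to label the state by the \emph{third} root $y>0$ of this cubic, which neither site occupies. Vieta's formulas give $x_L+x_R=2\delta-y$ and $x_Lx_R=|y-w|^2$, so that
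\begin{equation}
\label{eq:x}
x_{L,R}=\frac{2\delta-y\pm\sqrt{R}}{2},\quad R(y)=4\delta y-3y^2-4\kappa^2,
\end{equation}
up to the exchange of $L$ and $R$. They also give $(x_L-w)(x_R-w)=y(y-w^*)$ and $x_L+x_R-2w=-(y+2i\kappa)$. Inserting $u_j=h/(x_j-w)$ in Eq.~\eqref{eq:stat}, we find
\begin{equation}
\label{eq:u}
u_j=-iF\,\frac{x_{\bar j}-w}{q(y)},\quad q=y(y-w^*)-c(y+2i\kappa).
\end{equation}
Since $|x_{\bar j}-w|^2=x_jy$, the condition $|u_j|^2=x_j$ becomes
\begin{equation}
\label{eq:G}
G(y)\equiv\frac{|q(y)|^2}{y}=F^2,
\end{equation}
which is a quartic equation for $y$. Conversely, let $y>0$ solve Eq.~\eqref{eq:G} with $R(y)>0$. Then Eq.~\eqref{eq:x} gives the other two roots of $f_-(x)=f_-(y)$, and Eq.~\eqref{eq:u} solves Eq.~\eqref{eq:stat}. Mirror pairs of asymmetric states are therefore in one-to-one correspondence with the positive roots of Eq.~\eqref{eq:G} in the interval
\begin{equation}
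\label{eq:interval}
y_1<y<y_2,\quad y_{1,2}=\tfrac23\big(\delta\mp\sqrt{\delta^2-3\kappa^2}\big).
\end{equation}
At the end points the pair merges into a symmetric state with $x=\xi_{1,2}\equiv\delta-y_{1,2}/2$. These two values are the zeros of $f_-'$, and by continuity $G(y_{1,2})=f_+(\xi_{1,2})$.

Every $y$ in this interval occurs at a nonzero drive. Indeed, $q(y)=0$ would give a nonzero solution of Eq.~\eqref{eq:stat} with $F=0$. Multiplying that equation by $u_j^*$, summing over $j$, and taking the imaginary part would give $\kappa_+|u_L+u_R|^2+\kappa_-|u_L-u_R|^2=0$, a contradiction. Thus asymmetric states exist at some power if and only if $\delta>\sqrt3\kappa$, that is,
\begin{equation}
\label{eq:crit}
g^2(s_--\sqrt3\kappa_a)>(\Delta_m+\sqrt3\kappa_m)(s_-^2+\kappa_a^2).
\end{equation}
This is the magnonic form of the pitchfork threshold known for Kerr dimers~\cite{maes,casteels,giraldo}.

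The imbalance $Z=(x_L-x_R)/(x_L+x_R)$ satisfies $Z^2=1-4|y-w|^2/(2\delta-y)^2$. The Cauchy--Schwarz inequality gives $\kappa(2\delta-y)\le|w|\,|y-w|$, with equality at $y_*=\delta-\kappa^2/\delta$. When Eq.~\eqref{eq:crit} holds, the largest imbalance over all branches and powers is therefore
\begin{equation}
\label{eq:Z}
Z_{\max}=\sqrt{\frac{\delta^2-3\kappa^2}{\delta^2+\kappa^2}}.
\end{equation}
It depends only on the undriven odd mode.

Consider the parameters of Ref.~\cite{gupta}: $\kappa_m=\kappa_a$, $\Delta_a=\Delta_m=-11\kappa_a$, and $g=7\kappa_a$. At $J=0.8\kappa_a$, Eq.~\eqref{eq:Z} gives $Z_{\max}\simeq0.89$. Equation~\eqref{eq:crit} is quadratic in $J$ and holds for
\begin{equation}
\label{eq:J}
J<J_1\simeq4.46\,\kappa_a\quad\text{or}\quad J>J_2\simeq12.25\,\kappa_a.
\end{equation}
The suppression of self-trapping by tunneling seen in Ref.~\cite{gupta} is thus followed by a revival, because strong tunneling detunes both photon modes from the magnons.

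The state with $y=y_*$ is stable for all sufficiently large $J$. As $J\to\infty$, the term of $A$ proportional to $J$ is skew-symmetric and acts only on the photons. By first-order perturbation theory, four eigenvalues have real parts tending to $-\kappa_a$, and the other four tend to the roots of $\lambda^2+2\kappa_m\lambda+f_-'(x_j)$. Since $f_-'(y_*)=-\kappa^2(1-3\kappa^2/\delta^2)<0$, the $x_j$ are the outer roots of the cubic, and $f_-'(x_j)>0$. The limiting imbalance is $\sqrt{118/122}\simeq0.98$.

\textit{Stability and maximal multistability:} We now linearize Eq.~\eqref{eq:eom} for general parameters, with perturbations proportional to $e^{\lambda t}$. Eliminating the photons replaces $w_\pm$ by $W_\pm(\lambda)=i\lambda+\chi(s_\pm-i\lambda)$. Let $W=W_-$, $C=(W_--W_+)/2$, and $\tilde W(\lambda)=W(\lambda^*)^*$, and define $\tilde C$ likewise. The vectors $v_j=(\delta u_j,\delta u_j^*)^T$ obey $M_jv_j+\mathsf C(v_L+v_R)=0$, where $\mathsf C=\mathrm{diag}(C,\tilde C)$ and
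\begin{equation}
M_j=\begin{pmatrix}2x_j-W&u_j^2\\ u_j^{*2}&2x_j-\tilde W\end{pmatrix}.
\end{equation}
By the Schur complement formula,
\begin{equation}
\label{eq:char}
\det(\lambda-A)=\mathcal D(\lambda)\prod_\pm\big[(\lambda+\kappa_a)^2+s_\pm^2\big],
\end{equation}
with $\mathcal D=D_LD_R\det[1+\mathsf C(M_L^{-1}+M_R^{-1})]$ and $D_j=\det M_j$. Expanding the $2\times2$ determinant gives
\begin{equation}
\label{eq:D}
\begin{aligned}
\mathcal D={}&D_LD_R+\sum_jD_{\bar j}\big[C(2x_j-\tilde W)+\tilde C(2x_j-W)\big]\\
&+C\tilde C\det(M_L+M_R).
\end{aligned}
\end{equation}
The phases enter only through $|u_L^2+u_R^2|^2$. For an asymmetric state, Eq.~\eqref{eq:u} gives $\im(u_Lu_R^*)=\kappa(x_R-x_L)/y$, and hence
\begin{equation}
\label{eq:phase}
|u_L^2+u_R^2|^2=(2\delta-y)^2-4\kappa^2R/y^2.
\end{equation}
If $\kappa_a=\kappa_m$, reversing the sign of $\lambda+\kappa_a$ exchanges $W_\pm$ and $\tilde W_\pm$. Equation~\eqref{eq:char} is then a quartic in $(\lambda+\kappa_a)^2$, so all eight eigenvalues are also given by radicals.

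Stability requires $\mathcal D(0)>0$. At $\lambda=0$ we have $D_j=f_-'(x_j)=(x_j-x_{\bar j})(x_j-y)$. It follows that $D_LD_R=-Rf_-'(y)$, $\sum_jD_j=R$, and $\sum_jx_jD_{\bar j}=Ry$. Equation~\eqref{eq:phase} gives $\det(M_L+M_R)=-R(1-4\kappa^2/y^2)$. On the other hand, differentiating Eq.~\eqref{eq:G} gives
\begin{equation*}
G'=f_-'(y)-2\re[c(2y-w^*)]+|c|^2(1-4\kappa^2/y^2).
\end{equation*}
Comparing with Eq.~\eqref{eq:D} term by term, we obtain
\begin{equation}
\label{eq:slope}
\mathcal D(0)=-R(y)\,G'(y).
\end{equation}
An asymmetric state can thus be stable only where $G$ decreases. For a symmetric state the even and odd sectors decouple, and their determinants at $\lambda=0$ require $f_+'(x)>0$ and $f_-'(x)>0$.

The count now follows. Equations~\eqref{eq:sym} and \eqref{eq:G} have at most three and four roots. Between two roots with slopes of the same sign there is always another root. Hence at most two symmetric states and two asymmetric pairs are stable, and for all parameters
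\begin{equation}
\label{eq:count}
\mathcal N_{\rm total}\le11,\qquad \mathcal N_{\rm stable}\le6.
\end{equation}

To show that these bounds are attained, we first note that any two distinct points $w_\pm$ of the upper half-plane can be realized. As $s$ varies, $\chi(s)$ covers a circle of diameter $g^2/\kappa_a$, except for its lowest point $-\Delta_m+i\kappa_m$. A continuous family of circles through $w_\pm$ lies in the upper half-plane, and we choose one whose lowest point is neither of them. This fixes $\Delta_m$, $\kappa_m$, $g^2/\kappa_a$, and $s_\pm/\kappa_a$, and leaves $\kappa_a$ free.

Increasing $\kappa_a$ does not move the magnon steady states. As $\kappa_a\to\infty$, four eigenvalues of $A/\kappa_a$ have real parts tending to $-1$, while $W_\pm\to w_\pm+i\lambda$ uniformly for bounded $\lambda$. The other four eigenvalues therefore converge to those of
\begin{equation}
\label{eq:fast}
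\dot u_j=i(w-x_j)u_j-ic\,(u_L+u_R)+F.
\end{equation}
Every stable state of Eq.~\eqref{eq:fast} is thus a stable state of Eq.~\eqref{eq:eom} at large but finite $\kappa_a$.

For Eq.~\eqref{eq:fast}, a symmetric state has $\mathcal D=\prod_\pm(\lambda^2+2\kappa_\pm\lambda+f_\pm')$ and is stable exactly when $f_\pm'>0$. For an asymmetric state, Eq.~\eqref{eq:D} reduces to $\lambda^4+b_3\lambda^3+b_2\lambda^2+b_1\lambda-RG'$, with
\begin{equation}
\label{eq:coeff}
\begin{gathered}
b_3=2(\kappa_++\kappa_-),\qquad b_2=B+4\kappa_+\kappa_-,\\
b_1=2\kappa_-B+(\kappa_+-\kappa_-)R,\\
B=R+4\re[c(w-y)]+4|c|^2.
\end{gathered}
\end{equation}
By the Routh--Hurwitz criterion, it is stable if and only if
\begin{equation}
\label{eq:RH}
\rho\equiv b_1/b_3>0,\qquad 0<-RG'<\rho\,(b_2-\rho).
\end{equation}
The lower limit is the saddle-node line. The upper limit is the Hopf line, where $\lambda=\pm i\sqrt\rho$.

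We now choose, in units of $\kappa_-$,
\begin{equation}
\label{eq:six}
w_-=300+i,\quad w_+=106+49i,\quad F=490.
\end{equation}
Then $c=97-24i$, $F^2=240100$, and
\begin{equation*}
\begin{gathered}
G=\big[(y^2-397y-48)^2+(25y-194)^2\big]/y,\\
-G'=-3y^2+1588y-158138+39940/y^2,\\
R=1200y-3y^2-4,\quad B=R+156436-388y,
\end{gathered}
\end{equation*}
with $\rho=(B+24R)/50$. To the nearest integer,
\begin{equation*}
\begin{array}{c|ccccc}
y&0.2&0.25&394&395&399\\ \hline
G-F^2&19608&-12443&385&-1052&1079
\end{array}
\end{equation*}
and $R>0$ on $[0.2,399]$. The quartic therefore has four simple admissible roots, and $G'<0$ at the first and third.

On $(0.2,0.25)$ we have $R<296$, $-G'<8.41\times10^5$, $1.56\times10^5<B<1.57\times10^5$, and $3100<\rho<3300$. Thus $-RG'<2.5\times10^8$, while $\rho(b_2-\rho)>4.6\times10^8$. On $(394,395)$ we have $-G'<1827$, $R>5900$, and $B>R+3100$, so that $R/2<\rho<B/2$. Thus $\rho(b_2-\rho)>RB/4>2250R>-RG'$. Both pairs satisfy Eq.~\eqref{eq:RH}.

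For the symmetric states, $f_+(50)=276850$, $f_+(92)=238924$, and $f_+(100)=243700$. Equation~\eqref{eq:sym} therefore has three roots below $100$. In that range $f_-'=(300-x)(300-3x)+1>0$, so the two outer roots are stable. The dimer thus has \emph{eleven steady states, of which six are stable}: two symmetric and four self-trapped. All eleven are nondegenerate, so this phase occupies an open set of parameters of Eq.~\eqref{eq:eom}. The example was chosen for ease of verification and is not optimized for experiment.

Next, we compare with the Bose--Hubbard dimer of Refs.~\cite{cao,giraldo}, which is Eq.~\eqref{eq:fast} with real $c$. Setting $\kappa_\pm=1$ and $d=\delta+c$, we have $\rho=B/2$ and
\begin{equation}
\label{eq:BH}
\begin{gathered}
G=y(d-y)^2+(y-2c)^2/y,\quad B=R+4c(d-y),\\
G'=(d-y)(d-3y)+1-4c^2/y^2.
\end{gathered}
\end{equation}
Take $c=1$, $\delta=14$, and $F^2=G(0.1)=58.301$. At $y=0.1$, the values $R=1.57$, $G'=-179.97$, and $B=61.17$ satisfy Eq.~\eqref{eq:RH}. Further, $G-F^2$ has signs $+,-,+$ at $y=13,14,17$, and $R(17)>0$, so there are four admissible roots. The root in $(13,14)$ has $B>R>192$ and $0<-G'<48$. It is stable because $-RG'<B^2/4$. Finally, $f_+(1)>F^2>f_+(12)$ gives three symmetric states, and the lowest has $f_\pm'>0$. Even this model therefore reaches eleven steady states and five stable ones.

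It cannot reach six. Suppose that it did, and let $y_a<y_b$ label the two stable pairs. Then $c\ne0$, since otherwise $G$ is a cubic. Equation~\eqref{eq:G} has four simple positive roots, of which $y_a$ and $y_b$ are the first and third. By Rolle's theorem, $(y^2G')'=2y(6y^2-6dy+d^2+1)$ has two zeros above $y_a$. Writing $d=(k+2)y_a$, we conclude that
\begin{equation}
\label{eq:k}
k>0,\qquad (k^2-2k-2)\,y_a^2+1>0.
\end{equation}

(i) Let $c<0$. From $G'(y_a)<0$ and Eq.~\eqref{eq:k} we get $4c^2>(2k+1)y_a^4$. Since $B=(4k+5)y_a^2-4|c|ky_a-4$,
\begin{equation}
\label{eq:Bneg}
B+4<(4k+5)y_a^2-2k\sqrt{2k+1}\,y_a^3.
\end{equation}
If $y_a\le3/4$, put $p=\sqrt{2k}\,y_a$. The right side is below $5y_a^2+2p^2-p^3\le\frac{45}{16}+\frac{32}{27}<4$. If $y_a>3/4$, Eq.~\eqref{eq:k} forces $k>2.1$. The maximum of the right side over $y_a$ is $(4k+5)^3/[27k^2(2k+1)]$, which decreases with $k$ and is below $3.9$ at $k=2.1$. In both cases $B<0$, contradicting Eq.~\eqref{eq:RH}.

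(ii) Let $c>0$, so that $\sqrt3<\delta_+<\delta$, and let $x_h$ be the upper symmetric state. Then $\xi_1$ lies beyond the local minimum of $f_+$, and $f_+(\xi_1)=G(y_1)>F^2$. Hence $x_h<\xi_1$, and $f_-'(x_h)>0$ forces $x_h<\xi_2$. It follows that $f_+'(\xi_2)>0$, $\xi_2>2/\sqrt3$, and $G(y_2)=f_+(\xi_2)>F^2$. The last inequality places $y_2$ beyond all four roots. The three positive zeros of $G'$ lie between these roots, so $G'(y_2)>0$.

Put $\theta=y_2/2>1/\sqrt3$ and $\epsilon=2c-\theta+1/\theta$. The condition $R(y_2)=0$ gives
\begin{equation*}
\xi_2=\frac{\theta+1/\theta}{2},\quad \delta_+=\xi_2+\frac1\theta-\epsilon,\quad d=2\theta+\frac\epsilon2,
\end{equation*}
and $f_+'(\xi_2)=2c\epsilon$. Thus $\epsilon>0$, $\theta>\sqrt3$, and $\delta_++\epsilon<\theta$. Moreover,
\begin{equation*}
0<G'(y_2)<1-2\theta\epsilon+\epsilon^2/4<1-\tfrac74\theta\epsilon,
\end{equation*}
so $\epsilon<1/\theta$ and $\xi_2<\delta_+$. Therefore $F^2<f_+(\delta_+)=\delta_+<\theta$. However, $d-y_a>d/2>\theta$ and $c>\theta/3$, so Eq.~\eqref{eq:BH} gives
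\begin{equation*}
F^2=G(y_a)>4y_a+4c^2/y_a-4c\ge4c>\theta,
\end{equation*}
a contradiction. The maximum for the Bose--Hubbard dimer is therefore exactly five. The example of Eq.~\eqref{eq:six} exceeds it because the lossy cavities damp the even and odd magnon modes unequally.

Equation~\eqref{eq:slope} also determines the critical slowing down. The asymmetric saddle-node points lie at $F_c^2=G(y_c)$, where $G'(y_c)=0$. If $G''(y_c)\ne0$ and the zero eigenvalue is simple, expanding $\mathcal D(-\Gamma)=0$ on a stable branch gives the relaxation rate
\begin{equation}
\label{eq:gap}
\Gamma\simeq\frac{R(y_c)}{\mathcal D'(0)}\sqrt{2\,|G''(y_c)|\,|F^2-F_c^2|}.
\end{equation}
This is the usual square-root law of a saddle-node point, with its location and prefactor now explicit.

\textit{Extension to arrays:} Consider $N$ identical, equally driven cells with a real symmetric tunneling matrix of constant row sum. Let $s_n$, $n\ge1$, be the detunings of the photon modes orthogonal to the uniform one, and let $\chi(s_n)=\delta_n+i\kappa_n$. We denote the magnon amplitudes in this orthonormal basis by $\hat u_n$. The scalar product of the stationary equations with the nonuniform part of $u$ reads
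\begin{equation*}
\frac1N\sum_{j<l}(u_j-u_l)^*(x_ju_j-x_lu_l)=\sum_{n\ge1}\chi(s_n)|\hat u_n|^2.
\end{equation*}
With $u_{j,l}=\sigma\pm\tau$, each summand on the left equals $4(|\tau|^4+2|\sigma\tau|^2+\sigma^2\tau^{*2})$. We take the real part minus $\sqrt3$ times the imaginary part, and use $|\re\zeta-\sqrt3\im\zeta|\le2|\zeta|$. This yields
\begin{equation}
\label{eq:array}
\frac1{4N}\sum_{j<l}|u_j-u_l|^4\le\sum_{n\ge1}(\delta_n-\sqrt3\kappa_n)|\hat u_n|^2.
\end{equation}
If $\delta_n\le\sqrt3\kappa_n$ for all $n\ge1$, every steady state is therefore uniform, at any power and for any $N$. If one mode violates this condition, the uniform state with $x=2\delta_n/3$ has $|2x-\chi(s_n)|^2-x^2<0$ and is unstable toward that mode.

The six-state phase also carries over. An even ring with alternating tunneling rates $J$ and $J'$ splits into $N/2$ dimers at $J'=0$. By the implicit function theorem, as in Ref.~\cite{mackay}, all products of their stable states persist for small $J'$. The ring then holds at least $6^{N/2}$ stable states, exponentially more than the $2^N$ of independent bistable cells.

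\textit{Quantum fluctuations:} We return to the dimer with $gJ\ne0$ and use the Gaussian description of Ref.~\cite{gupta}, with vacuum input noise. Around a stable state, the quadrature covariance matrix is $V=\int_0^\infty e^{At}De^{A^Tt}dt$, where the diffusion matrix $D$ is diagonal with entries $\kappa_a$ and $\kappa_m$. We denote its two-magnon block by $V_{LR}$ and the single-magnon blocks by $V_L$ and $V_R$. This description corresponds to taking $K\to0$ at fixed $F$ before approaching a critical point~\cite{casteels}.

Suppose that one simple eigenvalue $-\Gamma$ tends to zero while the others stay away from the imaginary axis. Let $r$ and $\ell$ be its right and left eigenvectors, with $\ell^Tr=1$. Then $e^{At}-e^{-\Gamma t}r\ell^T$ decays at a rate bounded away from zero, and
\begin{equation}
\label{eq:V}
V=\frac{\ell^TD\ell}{2\Gamma}\,rr^T+O(1).
\end{equation}
Such a soft-mode divergence is familiar from the open Dicke model and the Bose--Hubbard dimer~\cite{nagy,casteels}. Here, both magnon components $r_L$ and $r_R$ remain nonzero at the critical point. If one vanished, $M_jv_j+\mathsf C(v_L+v_R)=0$ with $c\ne0$ would force the other to vanish, and with it all of $r$.

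Each of $V_L$, $V_R$, and $V_{LR}$ thus has exactly one eigenvalue of order $1/\Gamma$. The remaining eigenvalues are bounded above by Eq.~\eqref{eq:V}, and away from zero by $V\ge\int_0^1e^{At}De^{A^Tt}dt$. All three determinants are therefore of order $1/\Gamma$. A symplectic eigenvalue $\nu\ge1/2$ contributes $\ln\nu+O(1)$ to the entropy, so the mutual information is
\begin{equation}
\label{eq:I}
\mathcal I=\frac12\ln\frac{\det V_L\det V_R}{\det V_{LR}}+O(1)=-\frac12\ln\Gamma+O(1).
\end{equation}
At every nondegenerate saddle-node point, symmetric or asymmetric, $\mathcal I$ diverges as $-\frac14\ln|P_d-P_c|$.

The fidelity between the centered left and right states is $\mathcal F=(\sqrt{\Theta+\Lambda}+\sqrt\Lambda)/\Theta$, with $\Theta=\det(V_L+V_R)$ and $\Lambda=4\prod_j(\det V_j-\frac14)$~\cite{banchi}. At an asymmetric saddle-node point where $r_L$ and $r_R$ are not parallel, both $\Theta$ and $\Lambda$ are of order $\Gamma^{-2}$. The rise of the infidelity seen in Ref.~\cite{gupta} then continues to unity, with
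\begin{equation}
\mathcal F\sim\Gamma\sim|P_d-P_c|^{1/2}.
\end{equation}

Finally, we consider the symmetric state at weak drive, $x=|u|^2\to0$. In each normalized parity sector, let $S_{aa}=\langle\delta a^2\rangle$, $S_{am}=\langle\delta a\,\delta m\rangle$, and $S_\pm=\langle\delta m^2\rangle$. With $\alpha_\pm=\kappa_a+is_\pm$ and $\mu=\kappa_m+i\Delta_m$, the stationary moment equations at first order in $x$ are
\begin{equation*}
\begin{gathered}
\alpha_\pm S_{aa}+igS_{am}=0,\qquad \mu S_\pm+igS_{am}=-iu^2/2,\\
(\alpha_\pm+\mu)S_{am}+ig(S_{aa}+S_\pm)=0.
\end{gathered}
\end{equation*}
Their solution is
\begin{equation}
S_\pm=-\frac{iu^2}{2}\Big[\mu+\frac{g^2}{\mu+\alpha_\pm+g^2/\alpha_\pm}\Big]^{-1}+O(x^2).
\end{equation}
Hence $\langle\delta m_L\delta m_R\rangle=(S_+-S_-)/2$ is of order $x$ unless $\alpha_+\alpha_-=g^2$, which requires both $\Delta_a=0$ and $g^2=\kappa_a^2+J^2$. The occupations $\bar n_j=\langle\delta m_j^\dagger\delta m_j\rangle$ are sourced by products of $u^2$ with these moments, and are $O(x^2)$. Every separable state obeys the Hillery--Zubairy inequality $|\langle\delta m_L\delta m_R\rangle|^2\le\bar n_L\bar n_R$~\cite{hillery}. Outside the exceptional case, the two magnon modes are therefore entangled at all sufficiently small drives. The effect is weak, but it is present for the parameters of Ref.~\cite{gupta}, where no intercavity entanglement was detected.

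\textit{Conclusion:} We have reduced the symmetry-broken steady states of the cavity--magnonic dimer to one quartic equation and tied their stability to its slope. The dimer supports up to eleven steady states and up to six stable ones, whereas the Bose--Hubbard dimer stops at five. The same solution fixes the maximal imbalance and reveals stable self-trapping at arbitrarily strong tunneling. Within the Gaussian theory, the mutual information diverges with the same logarithmic coefficient at all nondegenerate saddle-node points. Our bounds concern stationary states only. Counting the limit cycles and chaotic attractors beyond the Hopf lines remains an open problem.

\end{document}
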